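\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs,slashed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\dd}{\slashed{\partial}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvol}{\mathrm{dvol}_M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
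\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{The hyperk\"ahler Arnold conjecture\\ and singular frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hyperk\"ahler Arnold conjecture for flat targets is known for regular
divergence-free frames. Regularity fails in codimension one. For flat
targets of dimension four we prove both forms of the conjecture for all
frames outside a set of infinite codimension. We also show that the
conjecture does not hold for all frames: every singular frame is a
$C^0$-limit of frames for which some arbitrarily small Hamiltonian has no
contractible solution. Singular frames are shown to exist in every
homotopy class of frames on every closed oriented three-manifold.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M$ be a closed connected oriented three-manifold with a volume form
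and a divergence-free frame $v=(v_1,v_2,v_3)$. Let $(X,J_1,J_2,J_3)$ be a
closed connected hyperk\"ahler manifold. A smooth function
$H:M\times X\to\R$ determines the perturbed Fueter equation
\begin{equation}\label{eq:fueter}
J_1\p_{v_1}f+J_2\p_{v_2}f+J_3\p_{v_3}f=\nabla H(f)
\end{equation}
for maps $f:M\to X$. The hyperk\"ahler Arnold conjecture predicts at least
$\cl(X)+1$ contractible solutions, where $\cl$ is the cuplength. It predicts
at least $\dim H^*(X;\Z_2)$ of them when they are all nondegenerate, that is,
when their linearized operators are bijective.

For flat $X$, Hohloch, Noetzel and Salamon~\cite{HNS} proved the second bound
for the standard frames on $S^3$ and $\T^3$, and Ginzburg and
Hein~\cite{GH1} proved the first. Salamon~\cite{S} called a frame
\emph{regular} if the linear equation, with target $\HH$ and $H=0$, has only
constant solutions, and \emph{singular} otherwise. The strongest result we
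know is that both bounds hold when $X$ is flat and $v$ is regular;
see~\cite[Theorem~4.1]{S} and~\cite{GH2}. Later work, such
as~\cite{Wa,Rz}, studies compactness for curved targets.

Regular frames are generic, but the singular ones contain a
hypersurface~\cite[Lemma~2.4]{S}, so they cannot be avoided in families. At
a singular frame the a priori estimate behind all the earlier proofs is
false. This paper asks whether the conclusion survives. There are two
answers.

The first is positive. Call a frame \emph{tame} if the real part of every
nonconstant solution of the linear equation has nonzero differential almost
everywhere. Regular frames are tame, and the frames that are not tame have
infinite codimension (Theorem~\ref{thm:tame}). If $v$ is tame and $X$ is
flat of dimension four, then both Arnold bounds hold for every $H$
(Theorem~\ref{thm:arnold}).

The second is negative. If $X$ is a hyperk\"ahler four-torus, then every
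singular frame is a $C^0$-limit of frames for which~\eqref{eq:fueter} has no
contractible solution for a suitable, arbitrarily small $H$
(Theorem~\ref{thm:counter}). Products give flat counterexamples in every
dimension $4n$. It follows that the regular frames form exactly the
$C^0$-interior of the set of frames for which the conjecture holds for all
flat targets. Both answers have content on every $M$, because every homotopy
class of frames contains singular frames, and tame ones among them
(Theorem~\ref{thm:exist} and Lemma~\ref{le:dense}). The case of a tame
singular frame and a flat target of dimension at least eight is not decided
here, and we prove no existence result for curved targets.

In the language of nonlinear analysis, \eqref{eq:fueter} at a singular frame
is a problem at resonance with a periodic nonlinearity. The use of a
Riemann--Lebesgue lemma to recover compactness at all levels but one goes
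back to Ward~\cite{W} and Solimini~\cite{So}; see~\cite{CR} for systems.
Critical point theory in this situation, called strong resonance, is
developed in~\cite{BBF,CLL,Li}. We combine this idea with the
finite-dimensional reduction of~\cite{CZ,GH2} and with a duality between
sublevel and superlevel sets, modelled on that of Viterbo~\cite{V} for
generating functions.

Section~\ref{sec:tame} introduces tame frames and proves that they are
generic in families. Section~\ref{sec:ex} constructs singular frames.
Section~\ref{sec:arnold} proves the Arnold conjecture for tame frames.
Section~\ref{sec:glue} shows how to modify a frame and a solution together
on a ball, and Section~\ref{sec:counter} uses this to build the
counterexample. Appendix~\ref{app:crit} contains the critical point lemma,
and Appendix~\ref{app:fourier} an estimate for Fourier transforms.

\section{Tame frames}\label{sec:tame}

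We use the notation of~\cite{S}. The space $\sV$ consists of the triples of
divergence-free vector fields with $\dvol(v_1,v_2,v_3)>0$. It carries the
$C^\infty$ topology unless another one is named. On $\HH$ the $J_i$ are left
multiplication by $\bi,\bj,\bk$, and we identify $\C$ with $\R+\bi\R$. For a
triple $v$ of vector fields and $f:M\to\HH$ put
$\dd_vf:=\sum_iJ_i\p_{v_i}f$. The symbol $\|\cdot\|$ denotes the $L^2$ norm.

For $v\in\sV$ the operator $\dd_v$ is elliptic and self-adjoint, and it
commutes with right multiplication by quaternions. Let $K_v$ be the space of
elements of $\ker\dd_v$ with mean value zero, and put
$$
\sV_k:=\{v\in\sV\,|\,\dim_\R K_v=4k\}.
$$
Thus $\sV_0$ is the set of regular frames. The operator
$\dd_v:W^{1,2}\to L^2$ depends continuously on $v$ in the $C^0$ topology, so
$\dim K_v$ is upper semicontinuous in that topology.

Define divergence-free vector fields $w_i$ by
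$\p_{w_i}:=\p_{v_k}\p_{v_j}-\p_{v_j}\p_{v_k}$ for each cyclic permutation
$i,j,k$ of $1,2,3$. With $\sL_v:=\sum_i\p_{v_i}^2$ and
$|df|^2:=\sum_i|\p_{v_i}f|^2$ one has, as in~\cite[Section~2]{S},
\begin{equation}\label{eq:square}
\dd_v^2=-\sL_v-\dd_w,\qquad
\inner{f}{\dd_wf}_{L^2}=\|df\|^2-\|\dd_vf\|^2.
\end{equation}

\begin{definition}
A frame $v\in\sV$ is \textbf{tame} if $d(\re f)\ne0$ almost everywhere for
every nonzero $f\in K_v$.
\end{definition}

\begin{theorem}\label{thm:tame}
Let $\{v^t\}_{t\in P}$ be a smooth family in $\sV$, where $P$ is a compact
manifold, possibly with boundary. There are arbitrarily $C^\infty$-small
triples $e$ of divergence-free vector fields such that, for every $t\in P$,
the frame $v^t+e$ is tame and every nonzero element of $K_{v^t+e}$ has rank
three at some point.
\end{theorem}

\begin{proof}
Call $f:M\to\HH$ \emph{thin at $y$} if $df(y)\ne0$ and one of the four real
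components of $f$ agrees to infinite order at $y$ with a smooth function of
two of the others.

\medskip\noindent\textbf{Step 1.}
\emph{Let $v\in\sV$ and let $0\ne f\in K_v$ be nowhere thin. Then
$d(\re f)\ne0$ almost everywhere and $f$ has rank three somewhere.}

\medskip\noindent
A smooth function vanishes to infinite order at each density point of its
zero set. By~\eqref{eq:square} we have $|\sL_vf|\le C|df|$. Aronszajn's
theorem~\cite{Ar} says that a solution of such an inequality is constant if
its differential vanishes to infinite order at one point. Hence $df\ne0$
almost everywhere. If the zero set of $d(\re f)$ had positive measure, it
would have a density point with $df\ne0$, and $f$ would be thin there.

The equation $\dd_vf=0$ rules out rank one, because the symbol of $\dd_v$ is
invertible. If the rank were never three, it would equal two near each point
with $df\ne0$, and $f$ would be thin there by the constant rank theorem.

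\medskip\noindent\textbf{Step 2.}
\emph{Use coordinates in which $\dvol$ is constant, and suppose that $df(0)$
has rank at least two. Then every formal power series $g$ with values in
$\HH$ equals $\dd_ef$ for a triple $e$ of divergence-free formal vector
fields.}

\medskip\noindent
We may assume that $\p_2f(0)$ and $\p_3f(0)$ are linearly independent. Then
$$
(\im\HH)\,\p_2f(0)+(\im\HH)\,\p_3f(0)=\HH,
$$
since the summands are distinct hyperplanes. Write $e_i=\sum_je_i^j\p_j$ and
expand in powers of $y_1$, with coefficients that are power series in
$y_2,y_3$. Set $e_i^1=0$ on $\{y_1=0\}$. The divergence condition determines
the coefficient of $y_1^l$ in $e_i^1$ from the coefficients of $y_1^{l-1}$
in $e_i^2$ and $e_i^3$. By the displayed identity, the coefficients of
$y_1^l$ in $e_i^2$ and $e_i^3$ can then be chosen so that $\dd_ef=g$ holds
at order $y_1^l$. Induction on $l$ proves Step~2.

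\medskip\noindent\textbf{Step 3.} \emph{We prove the theorem.}

\medskip\noindent
Fix an integer $m$. There is a finite-dimensional space $E$ of triples of
divergence-free vector fields on $M$ that realizes every divergence-free
$m$-jet at every point. To obtain it, take a finite atlas in which $\dvol$ is
constant and cut off polynomial vector potentials. Let $E_0\subset E$ be a
neighbourhood of zero on which all $v^t+e$ are frames.

Fix a chart and the choice of components in the definition of thinness. The
$(m+1)$-jet at $y$ of a map that is thin at $y$ is determined by the jets of
three components and the jet of one function of two variables. So these jets
are smoothly parametrized by an open set $U\subset\R^d$, where
$$
d=3\binom{m+4}{3}+\binom{m+3}{2}.
$$
Send $(e,t,y,a)$, with $a\in U$, to the $m$-jet at $y$ of $\dd_{v^t+e}f$,
where $f$ has the jet given by $a$. The target has dimension
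$d'=4\binom{m+3}{3}$. At a zero of this map $df(y)$ has rank at least two,
so the derivative in $e$ is surjective by Step~2. The zero set is therefore
a manifold of dimension $\dim E+\dim P+3+d-d'$. Since
$d'-d=m^3/6+O(m^2)$, this is less than $\dim E$ for large $m$, and the
projection of the zero set to $E_0$ has measure zero. There are only finitely
many charts and choices of components. Hence, for almost every $e\in E_0$, no
element of any $K_{v^t+e}$ is thin at any point. With Step~1 this proves
Theorem~\ref{thm:tame}.
\end{proof}

\begin{lemma}\label{le:dense}
Every singular frame is a $C^\infty$-limit of tame frames $v\in\sV_1$ for
which the nonzero elements of $K_v$ have rank three at some point.
\end{lemma}

\begin{proof}
Let $v\in\sV_k$ with $k\ge1$. For a triple $e$ of divergence-free vector
fields let $\Gamma_e$ be the quadratic form
$f\mapsto\inner{f}{\dd_ef}_{L^2}$ on $K_v$. On functions with mean value
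zero, $\dd_{v+te}$ has $4k$ eigenvalues near zero. By first order
perturbation theory they are $t$ times the eigenvalues of $\Gamma_e$, up to
$o(t)$, uniformly for $e$ in a compact subset of a finite-dimensional space.
By~\eqref{eq:square}, $\Gamma_w(f)=\|df\|^2$ is positive definite.

Suppose that $k\ge2$. We claim that some $\Gamma_e$ is not a multiple of
$\Gamma_w$. If $\iota(e_i)\dvol=d\beta_i$, then Stokes' theorem gives
$$
\Gamma_e(f)=\sum_i\int_Md\inner{f}{J_idf}\wedge\beta_i .
$$
So, if the claim is false, the functions $\inner{\p_{v_a}f}{J_i\p_{v_b}f}$
are the same for all $f\in K_v$ with $\|df\|=1$. The equation $\dd_vf=0$
gives
$$
|\p_{v_1}f|^2=\inner{\p_{v_1}f}{J_3\p_{v_2}f}-\inner{\p_{v_1}f}{J_2\p_{v_3}f},
$$
so $|\p_{v_1}f|$ is also the same for all these $f$. Since $\dim K_v>4$, at
each point one of them has $\p_{v_1}f=0$. Thus $\p_{v_1}f\equiv0$ for all
$f\in K_v$, and the same holds for $v_2$ and $v_3$. This contradiction proves
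the claim.

Adding a multiple of $w$ to $e$, we may assume that $\Gamma_e$ takes both
signs. Choose $s_1>0$ such that $\Gamma_{e+s_1w}$ is positive definite. Fix a
small $t>0$ and consider the frames $v+t(e+sw)$ for $0\le s\le s_1$. The
largest of the $4k$ small eigenvalues is positive throughout, while the
smallest changes sign. So one of these frames lies in $\sV_l$ with $0<l<k$.
By induction it suffices to treat the case $k=1$.

For $k=1$ and small $s_1>0$, the four small eigenvalues of $\dd_{v+sw}$ are
negative at $s=-s_1$ and positive at $s=s_1$. This persists when the path is
perturbed as in Theorem~\ref{thm:tame}. The perturbed path therefore meets
$\sV_1$. This proves Lemma~\ref{le:dense}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:S3}
Up to scale, the singular frame of~\cite[Example~3.3]{S} on $S^3\subset\HH$ is
$v=(2\bi y,-\bj y,-\bk y)$. We show that it is tame. Let $\p_1,\p_2,\p_3$ be
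the derivatives along $\bi y,\bj y,\bk y$. Here
$w=(2\bi y,-4\bj y,-4\bk y)$, so $\dd_wf=-6J_1\p_1f$ for $f\in K_v$.
By~\eqref{eq:square},
$$
3\|\p_1f\|^2+\sum_i\|\p_if\|^2=-6\inner{f}{J_1\p_1f}_{L^2}
\le3\|f\|^2+3\|\p_1f\|^2 .
$$
The first positive eigenvalue of the Laplacian on $S^3$ is $3$, so equality
holds. Hence $f$ is real linear and $f(\bi y)=\bi f(y)$. The equation
$\dd_vf=0$ now reads $f(\bj y)=\bj f(y)$. Thus $K_v$ consists of the maps
$y\mapsto yq$ with $q\in\HH$. For $q\neq0$ their real parts are Morse
functions.
\end{example}

\begin{example}\label{ex:T3}
Let $\gamma:\R/\Z\to\C$ be an immersed figure eight whose lobes have
different areas. For a large constant $c>0$ put
$$
\varphi:=c+\gamma,\qquad a+\bi b:=\frac{\varphi'}{2\pi\bar\varphi}.
$$
The loop $a+\bi b$ has no zeros and has winding number zero. Its mean value
is $-(2\pi c^2)^{-1}\oint\bar\gamma\,d\gamma+O(c^{-3})$, which is nonzero.
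Regard $a$ and $b$ as functions of $y_1$ on $\T^3=\R^3/\Z^3$. Then
$$
u:=(\p_1,\;a\p_2-b\p_3,\;b\p_2+a\p_3)
$$
is a divergence-free frame. It is singular, because the nowhere vanishing
function
$$
F(y):=\varphi(y_1)(1+\bj)e^{2\pi\bi y_2}
$$
satisfies
$\dd_uF=\bi\bigl(\varphi'-2\pi(a+\bi b)\bar\varphi\bigr)(1+\bj)e^{2\pi\bi y_2}=0$.

The mean value $u^0$ of $u$ is a constant frame, homotopic to $u$ through
frames. By Gromov's h-principle~\cite{G}, in the form
of~\cite[Theorem~A.1]{S}, the divergence-free positive frames with
prescribed classes $[\iota(v_i)\dvol]$ form a subspace of the space of all
positive frames whose inclusion is a homotopy equivalence. Hence there is a
smooth path $u^t$ of divergence-free frames from $u^0$ to $u^1=u$, all with
mean value $u^0$.
\end{example}

The next theorem inserts this example, at a fine scale, into an arbitrary
frame. The insertion is a corrugation of the kind used in convex integration.

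\begin{theorem}\label{thm:exist}
Every connected component of $\sV$ contains a singular frame.
\end{theorem}

\begin{proof}
\textbf{Step 1.}
\emph{Let $v\in\sV$ and write $w_i=\sum_jW_{ij}v_j$. Let $\kappa>0$ satisfy
$\sum_{i,j}|W_{ij}|\le\kappa$ on $M$, and assume that $v+sw$ is regular for
$|s|\le1/(2\kappa)$. For $g$ with mean value zero define
$$
\|g\|_{-1}:=\sup_{dh\ne0}\frac{\inner{g}{h}_{L^2}}{\|dh\|},\qquad
\|g\|_\kappa^2:=\kappa\|g\|_{-1}^2+\kappa^{-1}\|g\|^2 .
$$
Then every smooth $f$ with mean value zero satisfies}
\begin{equation}\label{eq:gap}
\|f\|^2\le10\,\|f\|_\kappa\,\|\dd_vf\|_\kappa .
\end{equation}

\noindent
The triples $v+sw$ are frames in the given range, and
$|\dd_wh|\le\kappa|dh|$. Fix $g\ne0$ with mean value zero. Let $h_s$ be the
solution of $\dd_{v+sw}h_s=g$ with mean value zero, and put
$\phi(s):=\inner{g}{h_s}_{L^2}$. Then $\|\dd_vh_s\|\le\|g\|+\frac12\|dh_s\|$.
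By~\eqref{eq:square},
$$
\phi'=-\|dh_s\|^2+\|\dd_vh_s\|^2
\le-\tfrac12\|dh_s\|^2+2\|g\|^2
\le-\frac{\phi^2}{2\|g\|_{-1}^2}+2\|g\|^2 .
$$
If $|\phi(0)|\ge4\|g\|_{-1}\|g\|$, this forces $\phi$ to blow up, forwards
or backwards, within time $4\|g\|_{-1}^2/|\phi(0)|$. But $\phi$ is finite
for $|s|\le1/(2\kappa)$. Hence
$$
|\phi(0)|\le4\|g\|_{-1}\|g\|+8\kappa\|g\|_{-1}^2\le10\|g\|_\kappa^2 .
$$
The form $\inner{g}{\dd_v^{-1}g'}_{L^2}$ is symmetric, so by polarization it
is bounded by $10\|g\|_\kappa\|g'\|_\kappa$. Take $g=f$ and $g'=\dd_vf$.

\medskip\noindent\textbf{Step 2.} \emph{We prove the theorem.}

\medskip\noindent
Let $v\in\sV$, and let $u^t$ and $F$ be as in Example~\ref{ex:T3}. Choose a
chart in which $\dvol$ is constant and $v(0)=u^0$. There are periodic
$1$-forms $\beta_i^t$, smooth in $t$, with $\beta_i^0=0$ and
$d\beta_i^t=\iota(u_i^t-u_i^0)\dvol$. Let $\chi$ be a cutoff function with
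values in $[0,1]$ that equals one near $0$. Define $v^N$ by
$$
\iota(v_i^N)\dvol:=\iota(v_i)\dvol+N^{-1}d\bigl(\beta_i^{\chi(y)}(Ny)\bigr),
$$
where the coefficients of $\beta_i^{\chi(y)}$ are evaluated at $Ny$. In the
chart,
$$
v^N(y)=v(y)-v(0)+u^{\chi(y)}(Ny)+O(N^{-1}),
$$
and the error term vanishes near $0$. Choose the support of $\chi$ small.
Then, for large $N$, the $v^N$ are frames whose metrics are uniformly
equivalent. Replacing $\chi$ by $t\chi$ joins $v^N$ to $v$ in $\sV$. The
first derivatives of $v^N$ are $O(N)$. So, if the component of $v$ consists
of regular frames, Step~1 applies to $v^N$ with $\kappa=CN$.

Write $D:=\dd_{v^N}$ and $m:=N^{-3/4}$, and put
$$
h(y):=\chi(N^{1/2}y)F(Ny),\qquad f:=N^{-1}\p_2h .
$$
Then $f$ has mean value zero, $\|h\|$ and $\|f\|$ are comparable to $m$, and
$\|f\|_{-1}=O(N^{-1}m)$. On the support of $h$ we have
$v(y)-v(0)=O(N^{-1/2})$. Since $\dd_uF=0$, it follows that $\|Dh\|$ and
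$\|Df\|$ are $O(N^{1/2}m)$. Since $u$ does not depend on $y_2$,
$$
Df=N^{-1}\p_2(Dh)-N^{-1}\dd_{\p_2v}h .
$$
The fields $\p_2v_i$ are divergence-free, so integration by parts gives
$\|Df\|_{-1}=O(N^{-1/2}m)$. Therefore $\|f\|_\kappa=O(N^{-1/2}m)$ and
$\|Df\|_\kappa=O(m)$. This contradicts~\eqref{eq:gap} for large $N$ and
proves Theorem~\ref{thm:exist}.
\end{proof}

\section{The Arnold conjecture for tame frames}\label{sec:arnold}

A closed flat hyperk\"ahler four-manifold is a torus $X=\HH/\Lambda$.
Indeed, its deck transformations have the form $x\mapsto xa+b$, and such a
map has a fixed point if $a\ne1$. Let $\Lambda^*$ be the lattice of all
$\xi\in\HH$ with $\inner{\xi}{\Lambda}\subset2\pi\Z$. Contractible maps to
$X$ are identified with their lifts to $\HH$, modulo $\Lambda$.

\begin{theorem}\label{thm:arnold}
Let $v\in\sV$ be tame, let $X$ be a closed flat hyperk\"ahler four-manifold,
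and let $H:M\times X\to\R$ be smooth. Then~\eqref{eq:fueter} has at least
$\cl(X)+1=5$ contractible solutions. If they are all nondegenerate, there are
at least $\dim H^*(X;\Z_2)=16$.
\end{theorem}

Tameness enters only through the following lemma.

\begin{lemma}\label{le:RL}
Let $v$ be tame, and let $G$ be a continuous function on $M\times X$ with
$\int_XG(y,\cdot)=0$ for all $y$. Let $k_\nu\in K_v$ satisfy
$\|k_\nu\|\to\infty$, and let $g_\nu$ converge in $L^2(M,\HH)$. Then
$G(\cdot,k_\nu+g_\nu)$ converges weakly to zero in $L^2$.
\end{lemma}

\begin{proof}
By uniform approximation we may assume that
$G(y,x)=a(y)e^{\bi\inner{\xi}{x}}$ with $0\ne\xi\in\Lambda^*$. The functions
$e^{\bi\inner{\xi}{g_\nu}}$ converge in $L^2$. So it suffices to show that
$e^{\bi\inner{\xi}{k_\nu}}$ converges weakly to zero. Passing to a
subsequence, assume that $k_\nu/\|k_\nu\|$ converges to some $k\in K_v$. The
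function $\inner{\xi}{k}$ is the real part of the nonzero element $k\bar\xi$
of $K_v$. Hence the open set $U$ on which its differential is nonzero has
full measure. For $\phi\in C_c^\infty(U)$, integration by parts gives
$$
\int_M\phi\,e^{\bi\inner{\xi}{k_\nu}}\,\dvol=O(\|k_\nu\|^{-1}).
$$
Such $\phi$ are dense in $L^2(M)$. This proves Lemma~\ref{le:RL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arnold}]
The regular case is the theorem of~\cite{GH2}, so assume that
$K:=K_v\ne0$. Subtracting a function on $M$ from $H$, we arrange that
$\int_XH(y,\cdot)=0$ for all $y$. The contractible solutions are the critical
points of
$$
\sA_H(f):=\tfrac12\inner{f}{\dd_vf}_{L^2}-\int_MH(f)\,\dvol .
$$

We first apply the reduction of~\cite{CZ,GH2}. Choose
$N>2\sup|\nabla^2H|$. Let $E$ be the sum of the eigenspaces of $\dd_v$ with
eigenvalues $0<|\lambda|\le N$, and let $\Pi$ be the orthogonal projection
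onto $\HH\oplus K\oplus E$. Identify a point $(x,k,e)$ of
$W:=X\times K\times E$ with the map $g=x+k+e$. By the contraction principle
in $L^2$, the problem
$$
\dd_vh=(1-\Pi)\nabla H(g+h),\qquad\Pi h=0
$$
has a unique solution $h=h(g)$. It is bounded in $W^{1,2}$, uniformly in $g$.
By elliptic regularity and the implicit function theorem it is smooth and
depends smoothly on $g$. Put $f:=g+h(g)$ and $\Phi(g):=\sA_H(f)$. Then
\begin{equation}\label{eq:gradient}
\nabla\Phi(g)=\dd_ve-\Pi\nabla H(f)=\dd_vf-\nabla H(f).
\end{equation}
So the critical points of $\Phi$ correspond bijectively to the contractible
solutions. The kernel of the Hessian of $\Phi$ corresponds to the kernel of
the linearized operator. Moreover, $\Phi$ differs from the nondegenerate
quadratic form $\frac12\inner{e}{\dd_ve}_{L^2}$ by a bounded function with
bounded gradient.

We claim that $\Phi$ satisfies the Palais--Smale condition at every level
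$c\ne0$. Suppose that $g_\nu=(x_\nu,k_\nu,e_\nu)$ satisfies
$\Phi(g_\nu)\to c$ and $\nabla\Phi(g_\nu)\to0$, and has no convergent
subsequence. By~\eqref{eq:gradient} the sequence $e_\nu$ is bounded, so
$\|k_\nu\|\to\infty$. The functions $z_\nu:=e_\nu+h(g_\nu)$ are bounded in
$W^{1,2}$. After passing to a subsequence, $x_\nu$ converges and $z_\nu$
converges in $L^2$. By Lemma~\ref{le:RL}, both $H(f_\nu)$ and
$\nabla H(f_\nu)$ converge weakly to zero. By~\eqref{eq:gradient}, so does
$\dd_vz_\nu=\dd_vf_\nu$. Hence
$$
c=\lim_{\nu\to\infty}\Bigl(\tfrac12\inner{z_\nu}{\dd_vz_\nu}_{L^2}
-\int_MH(f_\nu)\,\dvol\Bigr)=0 .
$$
This proves the claim. Theorem~\ref{thm:arnold} now follows from
Lemma~\ref{le:crit}.
\end{proof}

\begin{remark}[\textbf{Higher dimensions}]
Lemma~\ref{le:RL} fails at every singular frame for tori of dimension at
least eight. For each frequency $\xi\in\HH^n$ with $n\ge2$ there is a nonzero
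$q\in\HH^n$ such that $\inner{\xi}{fq}\equiv0$ for all $f\in K_v$. We do not
know whether the conjecture holds for tame singular frames in these
dimensions.
\end{remark}

\section{Gluing frames and solutions}\label{sec:glue}

Encode a triple $v$ by the $2$-form
$$
\tau:=\bigl(\bi\,\iota(v_1)+\bj\,\iota(v_2)+\bk\,\iota(v_3)\bigr)\dvol
$$
with values in $\im\HH$. The $v_i$ are divergence-free if and only if
$d\tau=0$, and $\tau\wedge df=(\dd_vf)\,\dvol$. Let $B\subset\R^3$ be a
closed ball. A \textbf{local solution} is a pair $(f,\tau)$, consisting of an
immersion $f:B\to\HH$ and a closed form $\tau\in\Omega^2(B,\im\HH)$ with
$\tau\wedge df=0$.

\begin{lemma}\label{le:glue}
Fix a local solution $(f^0,\tau^0)$ and a finite partition of unity
$\{\chi_j\}$ on $B$. Let $(f_j,\tau_j)$ be local solutions that are
sufficiently $C^\infty$-close to $(f^0,\tau^0)$. Then there is a local
solution $(f,\tau)$ that equals $(f_j,\tau_j)$ on the interior of
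$\{\chi_j=1\}$ for each $j$. It converges to $(f^0,\tau^0)$ in $C^\infty$
when all the $(f_j,\tau_j)$ do.
\end{lemma}

\begin{proof}
We need two pointwise facts about an immersion $f$. Write $\Lambda^p$ for
the $p$-forms at a point.

\smallskip\noindent(a)
\emph{The map $\Lambda^1\otimes\HH\to\Lambda^2\otimes\im\HH$,
$\gamma\mapsto\im(d\bar f\wedge\gamma)$, is surjective.}

\smallskip\noindent(b)
\emph{A form $\Omega\in\Lambda^2\otimes\HH$ satisfies
$\im(d\bar f\wedge\Omega)=0$ if and only if $\Omega=\beta\wedge df$ for some
$\beta\in\Lambda^1\otimes\im\HH$. This $\beta$ is unique.}

\smallskip\noindent
After multiplying $f$ on the right by a unit quaternion and changing
coordinates, we may assume that $df=\bi\,dy_1+\bj\,dy_2+\bk\,dy_3$. If an
imaginary $1$-form $\beta$ has coefficient matrix $A$, then the Hodge dual of
$\im(\beta\wedge df)=-\im(d\bar f\wedge\beta)$ has coefficient matrix
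$(\operatorname{tr}A)\,1-A^T$. This is a bijective function of $A$, which
proves~(a) and the uniqueness in~(b). The $3$-form
$d\bar f\wedge\beta\wedge df$ equals its conjugate, so it is real. The map
$\Omega\mapsto\im(d\bar f\wedge\Omega)$ is surjective, already on real forms,
so its kernel has dimension $12-3=9$. This proves~(b).

Let $P$ be the homotopy operator of the Poincar\'e lemma on $B$. Define
$$
\beta_j:=P\tau_j,\qquad
\gamma_j:=P(\beta_j\wedge df_j),\qquad
\alpha_j:=P\im(d\bar f_j\wedge\gamma_j).
$$
In each case $P$ is applied to a closed form. For $\gamma_j$ this is the
equation $\tau_j\wedge df_j=0$, and for $\alpha_j$ it follows from~(b). Put
$$
f:=\sum_j\chi_jf_j,\qquad\alpha:=\sum_j\chi_j\alpha_j,\qquad
\gamma':=\sum_j\chi_j\gamma_j .
$$
Then $f$ is an immersion. Let $R$ be the right inverse of minimal norm of the
map in~(a). It depends smoothly on $df$. Define
$$
\gamma:=\gamma'+R\bigl(d\alpha-\im(d\bar f\wedge\gamma')\bigr).
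$$
Then $\im(d\bar f\wedge\gamma)=d\alpha$, and so
$\im(d\bar f\wedge d\gamma)=0$. By~(b) there is a unique imaginary $1$-form
$\beta$ with $d\gamma=\beta\wedge df$. The form $\tau:=d\beta$ is closed and
satisfies $\tau\wedge df=d(\beta\wedge df)=0$.

On the interior of $\{\chi_j=1\}$ the correction term in $\gamma$ vanishes.
There $\gamma=\gamma_j$, hence $\beta=\beta_j$ and $\tau=\tau_j$. In the same
way the construction returns $(f^0,\tau^0)$ when all inputs equal
$(f^0,\tau^0)$. Each step is continuous in the $C^\infty$ topology. This
proves Lemma~\ref{le:glue}.
\end{proof}

\begin{lemma}\label{le:normal}
Let $v\in\sV_1$, and assume that an element of $K_v$ has rank three at some
point. Let $\mathscr U$ be a $C^0$-neighbourhood of $v$. For every unit
quaternion $\mu$ sufficiently close to $1$ there are a frame
$v'\in\mathscr U\cap\sV_1$, a function $f\in\ker\dd_{v'}$, a chart $y$ with
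values in $\im\HH$, and disjoint open balls $B_0,B_1,B_2$ in this chart, with
the following properties. The form $\dvol$ is constant in the chart, $v'$ is
constant on each $B_j$, the ball $B_2$ is centred at $0$, and
$$
f(y)=y\ \text{ on }B_1,\qquad f(y)=\mu y\ \text{ on }B_0\cup B_2 .
$$
\end{lemma}

\begin{proof}
Add a constant to the given solution and multiply it on the right by a unit
quaternion. In a suitable chart with values in $\im\HH$, in which $\dvol$ is
constant, the result is a solution $f_*(y)=y+O(|y|^2)$. Let $\tau_*$ be the
$2$-form of $v$, and put $\tau^0:=\tau_*(0)$. On the ball $|y|\le10$ consider
the three local solutions
$$
\bigl(\delta^{-1}f_*(\delta y),\,\tau_*(\delta y)\bigr),\qquad
(y,\tau^0),\qquad(\mu y,\mu\tau^0\bar\mu),
$$
where $\tau_*(\delta y)$ means that the coefficients are evaluated at
$\delta y$. All three converge to $(y,\tau^0)$ as $\delta\to0$ and $\mu\to1$.
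Let $B_0,B_1,B_2$ be the unit balls with centres $-4\bi$, $4\bi$, $0$. By
Lemma~\ref{le:glue} there is a local solution that equals the first one near
the boundary, the second on $B_1$, and the third on $B_0\cup B_2$.

Undo the rescaling, and extend by $(\delta^{-1}f_*,v)$ to the rest of $M$.
This gives a divergence-free triple $v'$ and a nonconstant solution $f$. They
have the stated form in the rescaled chart. As $\delta\to0$ and $\mu\to1$, the
triple $v'$ converges uniformly to $v$. So it is a frame in $\mathscr U$, and
it lies in $\sV_1$ by upper semicontinuity. This proves
Lemma~\ref{le:normal}.
\end{proof}

\section{A Hamiltonian without solutions}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $X=\HH/\Lambda$ be a torus and let $v\in\sV$ be singular. Every
$C^0$-neighbourhood of $v$ contains a frame $v'\in\sV$ with the following
property. There are smooth functions $H_0,H_1$ on $M\times X$ such that, for
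every sufficiently small $\eps>0$, equation~\eqref{eq:fueter} for $v'$ and
$H=\eps H_0+\eps^2H_1$ has no contractible solution.
\end{theorem}

\begin{corollary}\label{cor:counter}
Let $X$ be the product of a hyperk\"ahler four-torus with a closed
hyperk\"ahler manifold, possibly a point. Then every connected component of
$\sV$ contains a frame for which the Arnold conjecture for $X$ fails.
Moreover, a frame is regular if and only if the conjecture holds, for all
flat targets, on some $C^0$-neighbourhood of that frame.
\end{corollary}

\begin{proof}
A Hamiltonian without contractible solutions keeps this property when it is
pulled back to a product. So the first assertion follows from
Theorems~\ref{thm:exist} and~\ref{thm:counter}, because frames that are
$C^0$-close are joined by a segment in $\sV$. The second follows from
Theorem~\ref{thm:counter}, the $C^0$-openness of $\sV_0$, and~\cite{GH2}.
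\end{proof}

The proof of Theorem~\ref{thm:counter} rests on the function
\begin{equation}\label{eq:model}
\Theta(\sigma,u):=\sin(2u+\pi\sigma)+\sigma\cos\bigl(u+\tfrac{\pi}{2}\sigma\bigr)
\end{equation}
on the cylinder $[-1,1]\times\R/2\pi\Z$. It has no critical point. Indeed, in
the coordinates $\sigma$ and $\phi=u+\pi\sigma/2$ it equals
$\sin2\phi+\sigma\cos\phi$. Where the $\sigma$-derivative $\cos\phi$
vanishes, the $\phi$-derivative is $-2\pm\sigma\ne0$. Nevertheless $\Theta$
restricts to the same function
$$
\Theta_\infty(u):=-\sin2u-\sin u
$$
on both boundary circles. We realize $u$ as a coordinate on $X$ and $\sigma$
as a function on a line in the kernel of the Fueter operator. The ball $B_1$
of Lemma~\ref{le:normal} contributes $\Theta_\infty$, and $B_2$ contributes
$\Theta-\Theta_\infty$. The ball $B_0$ keeps all solutions close to that
line.

We use the Fourier transform $\hat a(p)=\int a(z)e^{\bi\inner{p}{z}}dz$, and
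the notions of a Gevrey function and of a weight from
Appendix~\ref{app:fourier}. We write $A\asymp B$ if $A/B$ lies between two
positive constants, and $\langle p\rangle:=1+|p|$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\textbf{Step 1.} \emph{The frame.}

\medskip\noindent
By Lemma~\ref{le:dense} we may assume that $v$ satisfies the hypotheses of
Lemma~\ref{le:normal}. Choose linearly independent $\xi,\xi_1\in\Lambda^*$.
For a large integer $N$ put
$$
\xi':=N\xi+\xi_1,\qquad\lambda:=\xi'\xi^{-1},\qquad\mu:=\lambda/|\lambda| .
$$
Then $\mu$ is close to $1$ and is not real. Let $v',f,B_0,B_1,B_2$ be given
by Lemma~\ref{le:normal}, and let $y_0$ be the centre of $B_0$. The kernel of
$\dd_{v'}$ consists of the maps $x+fq$ with $x,q\in\HH$. Introduce the
variables
\begin{gather*}
\eta:=\xi\bar q,\qquad s:=\re\eta,\qquad p:=\im\eta,\qquad
\zeta:=\im(\bar\mu\eta),\\
u:=\inner{\xi}{x},\qquad u':=\inner{\xi'}{x}+|\lambda|\inner{p}{y_0}.
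\end{gather*}
The linear map $(x,q)\mapsto(u',u,\eta)$ is surjective. Since
$\inner{\xi}{fq}=\inner{\eta}{f}$ and
$\inner{\xi'}{fq}=\inner{\lambda\eta}{f}$, we have
\begin{equation}\label{eq:phases}
\begin{aligned}
\inner{\xi'}{x+fq}&=u'+\inner{p}{|\lambda|(y-y_0)}&&\text{on }B_0,\\
\inner{\xi}{x+fq}&=u+\inner{p}{y}&&\text{on }B_1,\\
\inner{\xi}{x+fq}&=u+\inner{\zeta}{y}&&\text{on }B_2 .
\end{aligned}
\end{equation}
Let $\zeta_1$ be the component of $\zeta$ in the direction of $\im\bar\mu$,
and let $\zeta^\perp\in\R^2$ be the orthogonal component.

\medskip\noindent\textbf{Step 2.} \emph{The Hamiltonian.}

\medskip\noindent
In this step $\chi$ stands for a nonnegative radial Gevrey function with
integral one, in the appropriate dimension, whose support is as small as
required. Its Fourier transform is real.

\smallskip\noindent\emph{The ball $B_0$.}
On $\R^3$ put $\psi:=\hat\chi^2*e^{-|\cdot|^{1/3}}$. Then
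$\psi(p)\asymp e^{-|p|^{1/3}}$, and $\psi=\hat a$ for a smooth real radial
function $a$ with small support. Define the smooth radial function $a_0$ by
$\nabla a(z)=-a_0(z)z$. Then $\nabla\hat a_0(p)=-\psi(p)p$, and integrating
from infinity gives
\begin{equation}\label{eq:a0}
\hat a_0(p)\asymp\langle p\rangle^{5/3}e^{-|p|^{1/3}},\qquad
|\nabla\hat a_0(p)|\le\langle p\rangle\psi(p).
\end{equation}

\smallskip\noindent\emph{The ball $B_1$.}
Let $a_1$ be a Gevrey function with integral one and support in $B_1$.

\smallskip\noindent\emph{The ball $B_2$.}
The function~\eqref{eq:model} has the form
\begin{equation}\label{eq:Rn}
\Theta(\sigma,u)=\Theta_\infty(u)+\re\sum_{n=1}^2R_n(\sigma)e^{\bi nu},
\qquad R_n(\pm1)=0 .
\end{equation}
Replace the $R_n$ by $C^1$-close polynomials that vanish at $\pm1$. From now
on $\Theta$ denotes the resulting function~\eqref{eq:Rn}. It still has no
critical point on the closed cylinder. On $\R$ let $\omega$ be the multiple
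of $\hat\chi^2*e^{-|\cdot|^{1/2}}$ with integral two. Put
$$
\sigma(t):=-1+\int_{-\infty}^t\omega,\qquad A_n(t):=R_n(\sigma(t)).
$$
Then $\omega(t)\asymp e^{-|t|^{1/2}}$, and
\begin{equation}\label{eq:An}
|A_n(t)|\le Ce^{-\frac12|t|^{1/2}},\qquad|A_n'(t)|\le C\omega(t).
\end{equation}
The Fourier transform of the bounded function $\sigma$ is supported in a
small interval. The same is true of $A_n$, because $R_n$ is a polynomial.
By~\eqref{eq:An} the Fourier transform of $A_n$ is smooth. Hence there are
$b_1,b_2\in C_c^\infty(B_2,\C)$ with
$$
\hat b_n(n\zeta)=A_n(\zeta_1)\,\hat\chi(\zeta^\perp).
$$

Now define
\begin{align*}
H_0(y,x)&:=|\lambda|^3a_0\bigl(|\lambda|(y-y_0)\bigr)\cos\inner{\xi'}{x},\\
H_1(y,x)&:=a_1(y)\,\Theta_\infty(\inner{\xi}{x})
+\re\sum_{n=1}^2b_n(y)e^{\bi n\inner{\xi}{x}},
\end{align*}
extended by zero outside the three balls. Put $H:=\eps H_0+\eps^2H_1$ with
$0<\eps\le1$. Assume, for a contradiction, that there is a contractible
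solution. All constants below are independent of $\eps$ and of the solution.

\medskip\noindent\textbf{Step 3.}
\emph{A finite-dimensional critical point equation.}

\medskip\noindent
Lift the solution to $\HH$ and write it as $x+fq+h$, where $h$ is orthogonal
to $\ker\dd_{v'}$. Then $\dd_{v'}h=\nabla H(x+fq+h)$, so $\|h\|\le C\eps$.
Put $r_0:=\inner{\xi'}{h}$ on $B_0$, and $r_j:=\inner{\xi}{h}$ on $B_j$ for
$j=1,2$.

On $B_1\cup B_2$ we have $\dd_{v'}h=g\xi$ for a real function $g$, and $v'$
is locally constant. By~\eqref{eq:square},
$$
-\sL_{v'}h=\dd_{v'}^2h=\sum_i(\p_{v'_i}g)J_i\xi ,
$$
and this is orthogonal to $\xi$. The same argument applies on $B_0$ with
$\xi'$. Thus $\sL_{v'}r_j=0$ on $B_j$ for $j=0,1,2$. So
Lemma~\ref{le:fourier} applies to the functions $r_j$ and $2r_j$.

The function $\nabla H(x+fq+h)$ lies in the image of $\dd_{v'}$, so it is
orthogonal to the kernel. Keep $h$ fixed and regard $\int_MH(x+fq+h)\,\dvol$
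as a function of $(x,q)$. Orthogonality says that this function is critical
at the given point. By~\eqref{eq:phases} it is a constant multiple of
$$
\Psi(u',u,\eta):=\Psi_0(u',p)+\eps\Psi_1(u,p)+\eps\Psi_2(u,\zeta).
$$
Here, with $r_0$ expressed in the coordinate $|\lambda|(y-y_0)$,
\begin{align*}
\Psi_0(u',p)&:=\re\Bigl(e^{\bi u'}\,\widehat{a_0e^{\bi r_0}}(p)\Bigr),\\
\Psi_1(u,p)&:=\int a_1(y)\,\Theta_\infty\bigl(u+\inner{p}{y}+r_1(y)\bigr)\,dy,\\
\Psi_2(u,\zeta)&:=\re\sum_{n=1}^2e^{\bi nu}\,\widehat{b_ne^{\bi nr_2}}(n\zeta).
\end{align*}
Hence $(u',u,\eta)$ is a critical point of $\Psi$.

\medskip\noindent\textbf{Step 4.}
\emph{If $\eps$ is small, then $|p|\le C\eps$.}

\medskip\noindent
By~\eqref{eq:a0}, both $\hat a_0$ and $\langle p\rangle\psi(p)$ are weights.
So Lemma~\ref{le:fourier} gives
\begin{align*}
\p_{u'}\Psi_0&=\hat a_0(p)\bigl(-\sin u'+O(\eps)\bigr),\\
\nabla_p\Psi_0&=\psi(p)\bigl(-(\cos u')\,p+O(\eps\langle p\rangle)\bigr).
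\end{align*}
The first expression vanishes, so $|\cos u'|\ge\frac12$ for small $\eps$. By
Lemma~\ref{le:fourier}, \eqref{eq:An} and~\eqref{eq:gevrey},
$$
|\nabla_p\Psi_1|\le Ce^{-|p|^{1/2}},\qquad
|\nabla_\zeta\Psi_2|\le Ce^{-\frac12|\zeta|^{1/2}} .
$$

We differentiate $\Psi$ with respect to $\eta$ in a direction $\dot\eta$,
with $u'$ and $u$ fixed. If $|\zeta|\ge|p|/2$, take $\dot\eta:=p$. If
$|\zeta|<|p|/2$, take $\dot\eta:=\eta-\mu\zeta$. In the second case
$\im(\bar\mu\dot\eta)=0$, so $\Psi_2$ does not vary. In both cases
$\dot p:=\im\dot\eta$ satisfies $|\dot p-p|\le|p|/2$, and
$$
|\p_{\dot\eta}(\Psi_1+\Psi_2)|\le C|p|e^{-\frac14|p|^{1/2}}\le C'|p|\psi(p).
$$
On the other hand $\inner{p}{\dot p}\ge|p|^2/2$, so
$$
|\p_{\dot\eta}\Psi_0|\ge\psi(p)\bigl(\tfrac14|p|^2-C\eps\langle p\rangle|p|\bigr).
$$
Since $\p_{\dot\eta}\Psi=0$, we obtain $|p|\le C\eps\langle p\rangle$. This
proves Step~4.

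\medskip\noindent\textbf{Step 5.} \emph{The contradiction.}

\medskip\noindent
By Step~4, $\zeta=s\im\bar\mu+O(\eps)$. Hence $\zeta^\perp=O(\eps)$ and
$\hat\chi(\zeta^\perp)=1+O(\eps)$. Also $r_1=O(\eps)$ on the support of
$a_1$. Apply Lemma~\ref{le:fourier} to $\hat b_n$ with a constant weight. This
gives
$$
0=\eps^{-1}\p_u\Psi=(\p_u\Theta)(\sigma(\zeta_1),u)+O(\eps).
$$
Only $\Psi_2$ depends on $s$, and $\im\bar\mu\ne0$, so
$\p_{\zeta_1}\Psi_2=0$. By~\eqref{eq:An} the $\zeta_1$-derivative of
$\hat b_n(n\zeta)$ is bounded by the weight $C\omega(\zeta_1)$.
Lemma~\ref{le:fourier} therefore gives
$$
0=\p_{\zeta_1}\Psi_2
=\omega(\zeta_1)\Bigl((\p_\sigma\Theta)(\sigma(\zeta_1),u)+O(\eps)\Bigr).
$$
Since $\omega>0$, we conclude that $d\Theta=O(\eps)$ at the point
$(\sigma(\zeta_1),u)$. But $|d\Theta|$ has a positive lower bound on the
compact cylinder. For small $\eps$ this is a contradiction, which proves
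Theorem~\ref{thm:counter}.
\end{proof}

\begin{remark}[\textbf{The topology on frames}]
The frame $v'$ is not tame, since $\re f$ vanishes on $B_1$. In
Theorem~\ref{thm:counter} the $C^0$ topology cannot be replaced by the
$C^\infty$ topology. For frames $C^\infty$-close to the one in
Example~\ref{ex:S3}, the real part of each nonconstant solution is still a
Morse function. These frames are tame, so Theorem~\ref{thm:arnold} applies to
them.
\end{remark}

\appendix

\section{Critical points at strong resonance}\label{app:crit}

Cohomology is taken with coefficients in $\Z_2$. We use the following
standard form of Morse and Lusternik--Schnirelmann theory; see~\cite{Ch}. Let
$\Phi$ be a smooth function on a complete Riemannian manifold $W$. Let $a<b$
be regular values, and assume the Palais--Smale condition at all levels in
$[a,b]$. Let $n$ be the number of critical points with values in $[a,b]$, and
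put $\mathcal H:=H^*(\{\Phi\le b\},\{\Phi\le a\})$. If these critical points
are nondegenerate, then $n\ge\dim\mathcal H$. In general $n\ge j+1$ whenever
$\alpha_1\cdots\alpha_j\theta\ne0$ for some $\theta\in\mathcal H$ and some
classes $\alpha_i\in H^*(W)$ of positive degree.

\begin{lemma}\label{le:crit}
Let $X$ be a closed connected manifold, let $K\ne0$ and $E$ be
finite-dimensional Euclidean spaces, and let $Q$ be a nondegenerate quadratic
form on $E$. Let $\Phi$ be a smooth function on $W:=X\times K\times E$ such
that $\Phi-Q$ and its gradient are bounded. Assume the Palais--Smale
condition at every nonzero level. Then $\Phi$ has at least $\cl(X)+1$
critical points. If they are all nondegenerate, there are at least
$\dim H^*(X)$.
\end{lemma}

\begin{proof}
We may assume that there are only finitely many critical points. Choose the
inner product on $E=E^+\oplus E^-$ so that $Q=|e^+|^2-|e^-|^2$. The negative
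gradient flow $\phi^t$ of $\Phi$ is complete. For large $R$ we have
$|\nabla\Phi|\ge1$ on the sets $A_\pm:=\{|e^\pm|\ge R\}$. Moreover, $A_-$ is
forward invariant and $A_+$ is backward invariant. Choose $b>0$ so large that
$\{\pm\Phi\ge b\}\subset A_\pm$. Let $\theta_\pm\in H^*(W,A_\pm)$ be the Thom
classes of $E^\pm$.

Since $K\ne0$, there is a $k_0\in K$ such that the compact slice
$$
S:=X\times\{k_0\}\times\{|e^+|\le R,\ |e^-|\le R\}
$$
contains no critical point. Choose $T>0$ such that $\Phi\circ\phi^T<-b$ on
$S\cap A_-$ and $\Phi\circ\phi^{-T}>b$ on $S\cap A_+$. On $S$ we have
$\Phi\circ\phi^T<\Phi<\Phi\circ\phi^{-T}$. So for small $\delta>0$ the
relatively open sets
$$
O_-:=S\cap\{\Phi\circ\phi^T<-\delta\},\qquad
O_+:=S\cap\{\Phi\circ\phi^{-T}>\delta\}
$$
cover $S$. We may assume that $\delta<b$ and that $\pm\delta$ are regular
values. Let $I_\pm$ be the kernel of the map
$$
H^*(X)\to H^*\bigl(\{\pm\Phi\ge\delta\},\{\pm\Phi\ge b\}\bigr),\qquad
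\alpha\mapsto\alpha\theta_\pm .
$$

We claim that $I_-\cdot I_+=0$. Let $\alpha_\pm\in I_\pm$. The flow deforms
the inclusion $(O_-,S\cap A_-)\to(W,A_-)$, through maps of pairs, to a map
into $(\{\Phi\le-\delta\},\{\Phi\le-b\})$. Hence $\alpha_-\theta_-$ vanishes
on $(O_-,S\cap A_-)$, and its restriction to $(S,S\cap A_-)$ lifts to
$H^*(S,O_-)$. In the same way $\alpha_+\theta_+$ lifts to $H^*(S,O_+)$. The
product of the two lifts lies in $H^*(S,O_-\cup O_+)=0$. Thus
$\alpha_-\alpha_+\theta_-\theta_+=0$ in $H^*(S,\p S)$. The Thom isomorphism
gives $\alpha_-\alpha_+=0$, as claimed.

By Poincar\'e duality, $\dim I_-+\dim I_+\le\dim H^*(X)$. In the
nondegenerate case there are at least $\operatorname{codim}I_-$ critical
points with $\Phi<0$ and at least $\operatorname{codim}I_+$ with $\Phi>0$.
The sum of these numbers is at least $\dim H^*(X)$.

In general, let $\alpha_1\cdots\alpha_\ell\ne0$ be a product of
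$\ell=\cl(X)$ classes of positive degree. If it does not lie in $I_-$, there
are $\ell+1$ critical points with $\Phi<0$. Otherwise let $j\ge0$ be minimal
with $\alpha_1\cdots\alpha_j\in I_-$. Then there are at least $j$ critical
points with $\Phi<0$. By the claim
$\alpha_{j+1}\cdots\alpha_\ell\notin I_+$, so there are at least $\ell-j+1$
with $\Phi>0$. This proves Lemma~\ref{le:crit}.
\end{proof}

\section{Fourier transforms}\label{app:fourier}

By a \textbf{Gevrey function} we mean a compactly supported smooth function
$\chi$ on $\R^d$ with
$|\p^\alpha\chi|\le C^{|\alpha|+1}(\alpha!)^{4/3}$ for all $\alpha$. There
are nonnegative radial Gevrey functions that equal one on a given closed ball
and are supported in any larger concentric ball;
see~\cite[Sections~1.3 and~1.4]{Ho}.

Let $g$ be bounded and holomorphic on a complex neighbourhood $U$ of the
support of $\chi$. By Cauchy's estimates, the derivatives of $\chi g$ satisfy
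bounds of the same form, multiplied by $\sup_U|g|$. Integrating by parts about
$c|p|^{3/4}$ times, with $c>0$ small, gives
\begin{equation}\label{eq:gevrey}
|\widehat{\chi g}(p)|\le C\sup_U|g|\;e^{-|p|^{2/3}},
\end{equation}
where $C$ depends only on $\chi$ and $U$. In particular $\hat\chi$ and
$\nabla\hat\chi$ are $O(e^{-|p|^{2/3}})$.

A \textbf{weight} is a positive function $m$ on $\R^d$ with
$$
m(p+p')\le C\,m(p)\,e^{C|p'|^{1/2}}\qquad\text{for all }p,p'.
$$
Powers of $\langle p\rangle$ are weights. So is $e^{-c|Lp|^\gamma}$, for a
linear map $L$ and $0<\gamma\le\frac12$. Products of weights, and functions
comparable to a weight, are again weights. Every continuous weight satisfies
$m*e^{-|\cdot|^{2/3}}\le Cm$.

\begin{lemma}\label{le:fourier}
Let $B\subset\R^3$ be an open ball, let $a\in C_c^\infty(B,\C)$, and let
$\sL$ be the Laplacian of a constant metric. Assume that
$|\p^\alpha\hat a|\le m$ for a continuous weight $m$ and a multi-index
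$\alpha$, in some linear coordinates. For every $c>0$ there is a constant $C$
such that
$$
\bigl|\p^\alpha\widehat{ae^{\bi r}}-\p^\alpha\hat a\bigr|\le C\|r\|_{L^2(B)}\,m
$$
for all $r:B\to\R$ with $\sL r=0$ and $\|r\|_{L^2(B)}\le c$.
\end{lemma}

\begin{proof}
Choose a Gevrey function $\chi$, supported in $B$, that equals one on the
support of $a$. After a linear change of coordinates $r$ is harmonic. By
interior estimates and the Poisson formula, it extends holomorphically to a
fixed complex neighbourhood of the support of $\chi$, where it is bounded by
$C\|r\|_{L^2}$. The same bound holds for $g:=e^{\bi r}-1$, with a constant
depending on $c$. Since $ae^{\bi r}-a=a\,\chi g$, we have
$$
\p^\alpha\widehat{ae^{\bi r}}-\p^\alpha\hat a
=(2\pi)^{-3}\,(\p^\alpha\hat a)*\widehat{\chi g}.
$$
Now apply~\eqref{eq:gevrey}. This proves Lemma~\ref{le:fourier}.
\end{proof}

\end{document}
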